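\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{mainthm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\oHom}{\overline{\operatorname{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}^1}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Epi}{[\longrightarrow Y\rangle_{\mathrm{epi}}}

\begin{document}

\title{A short proof of the bijection triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G70, 16G10, 18G15}
\keywords{Auslander bijection, determined morphism, universal extension, defect formula}

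\begin{abstract}
In an abelian category with Auslander-Reiten duality, Chen's bijection triangle classifies the epimorphisms determined by an object in terms of universal extensions. We give a short proof by extending the triangle from epimorphisms to arbitrary morphisms. It uses only one of the two Auslander-Reiten formulas, and it needs neither almost split sequences nor a separate existence theorem for determined morphisms.
\end{abstract}

\maketitle

\section{Introduction}

Morphisms determined by objects go back to Auslander \cite{Aus}. Their classification by submodules of Hom modules was studied by Ringel \cite{Rin} under the name of Auslander bijections. For epimorphisms in an abelian category with Auslander-Reiten duality, Chen \cite{Ch} placed this classification in a triangle of bijections, whose other sides are given by universal extensions and by the duality. Our aim is a short proof of his theorem.

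We begin with the setting. Let $k$ be a commutative artinian ring with minimal injective cogenerator $E$, and put $D=\Hom_k(-,E)$. Throughout, $\A$ is a skeletally small $k$-linear abelian category which is Hom-finite, that is, its Hom modules are finitely generated over $k$. For an object $K$, we write $\Gamma(K)$ for its endomorphism ring and $\add K$ for the direct summands of the objects $K^n$. We use the same letter $\xi$ for a short exact sequence and its class in $\Ext$. Its pushout along $u$ is $u.\xi$, and its pullback along $t$ is $\xi.t$.

For morphisms $t$ and $\alpha$ ending at an object $Y$, write $t\leq\alpha$ if $t$ factors through $\alpha$. This is a preorder, so its equivalence classes $[\alpha\rangle$ form a poset. Given an object $C$, one calls $\alpha$ \emph{right $C$-determined} if, for every $t\colon T\to Y$,
\[
t\circ\phi\leq\alpha \ \text{ for all } \phi\colon C\to T\quad\Longrightarrow\quad t\leq\alpha .
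\]
The classes of right $C$-determined epimorphisms form the subposet ${}^C\Epi$. The classes containing an epimorphism with kernel in $\add K$ form the subposet ${}_K\Epi$.

An exact sequence $\xi\colon 0\to K'\to X\xrightarrow{\alpha}Y\to 0$ has the $\Gamma(K)$-linear connecting map
\[
c(\xi,K)\colon \Hom(K',K)\longrightarrow\Ext(Y,K),\qquad u\mapsto u.\xi .
\]
As in \cite[Definition 3.4]{Ch}, $\xi$ is a \emph{universal $L$-extension} if $K'\in\add K$ and $c(\xi,K)$ is right minimal with image $L$. Here a morphism $c$ is \emph{right minimal} if $c\circ w=c$ forces $w$ to be invertible.

A morphism $f$ is \emph{projectively trivial} if $\Ext(f,-)=0$, that is, if it factors through every epimorphism onto its target. It is \emph{injectively trivial} if $\Ext(-,f)=0$. Factoring out these two ideals gives categories $\underline{\A}$ and $\overline{\A}$, with Hom modules $\uHom$ and $\oHom$. An \emph{Auslander-Reiten duality} \cite{LZ} consists of a $k$-linear equivalence $\tau\colon\underline{\A}\to\overline{\A}$ and $k$-linear isomorphisms
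\[
\Phi_{T,N}\colon D\Ext(T,N)\longrightarrow\oHom(N,\tau T)
\]
that are natural in $T$ and $N$.

Given such a duality, fix objects $C,K$ and an isomorphism $\iota\colon K\to\tau C$ in $\overline{\A}$. For each object $T$ we obtain a pairing
\begin{equation}\label{equ:pairing}
\uHom(C,T)\times\Ext(T,K)\longrightarrow E,\qquad
\langle f,\xi\rangle=\Phi_{T,K}^{-1}(\tau(f)\circ\iota)(\xi).
\end{equation}
Orthogonals on either side are denoted by $(-)^\perp$. The sides of the triangle are
\[
\eta_{C,Y}([\alpha\rangle)=\Img\uHom(C,\alpha),\qquad
\delta_{K,Y}([\alpha\rangle)=\Img c(\xi_\alpha,K),\qquad
\gamma_{K,Y}(L)=L^\perp,
\]
where $\xi_\alpha$ is the short exact sequence defined by the epimorphism $\alpha$. We write $\Sub_R M$ for the poset of submodules of a left $R$-module $M$.

\begin{mainthm}[Chen]
Suppose that $\A$ has Auslander-Reiten duality. Let $C$ and $K$ be as above, and let $Y$ be any object. Then ${}^C\Epi={}_K\Epi$, and the triangle
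\[
\xymatrix@R=1.6pc@C=0.5pc{
& \Sub_{\Gamma(C)^{\mathrm{op}}}\uHom(C,Y) \\
{{}^C\Epi}\ar[ru]^{\eta_{C,Y}}\ar[rr]^{\delta_{K,Y}} &&
\Sub_{\Gamma(K)}\Ext(Y,K)\ar[lu]_{\gamma_{K,Y}}
}
\]
commutes. The maps $\gamma_{K,Y}$ and $\delta_{K,Y}$ are anti-isomorphisms of posets, and $\eta_{C,Y}$ is an isomorphism of posets. Every $\Gamma(K)$-submodule $L$ of $\Ext(Y,K)$ has a universal $L$-extension, and the epimorphism in any such extension represents $\delta_{K,Y}^{-1}(L)$.
\end{mainthm}

The case $K=\tau C$ and $\iota=\Id$ is the theorem in the introduction of \cite{Ch}. The case $C=\tau^{-1}K$, with $\iota$ the unit of the adjoint pair $(\tau^{-1},\tau)$, is \cite[Theorem 4.6]{Ch}. There are versions for exact categories \cite{Ji}, extriangulated categories \cite{ZTH} and $n$-exangulated categories \cite{HHZ}.

The proofs by Chen \cite{Ch} and Jiao \cite{Ji} have three separate parts. First, $\delta_{K,Y}$ is shown to be bijective on ${}_K\Epi$. Second, commutativity is deduced from a compatibility between the two Auslander-Reiten formulas and the two connecting maps of an exact sequence; see \cite[Lemma 4.3]{Ch} and \cite[Lemmas 2.2 and 2.3]{Ji}. Third, ${}_K\Epi$ is identified with ${}^C\Epi$. One inclusion takes a further computation with the duality. For the other, Chen uses almost split sequences \cite[Proposition 4.5]{Ch}, and Jiao uses the existence theorem of Jiao and Le \cite[Theorem 4.3]{JL}.

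We describe $\delta_{K,Y}$ as the kernel of a pullback map, which makes sense for every morphism $t\colon T\to Y$. The triangle then commutes for every $t$, simply because the kernel of a map is the orthogonal of the image of its transpose. This replaces the second part. It also allows us to apply the triangle to the test morphism $t$ in the definition of a determined morphism. That definition then says exactly that an epimorphism is equivalent to the one in a universal extension, so the first and third parts follow together from the single chain of equivalences \eqref{equ:chain}.

The simplification lies in this arrangement, and the ingredients have precedents. Lemma \ref{lem:factor} is a variant of \cite[Lemma 2.2]{Ch} in which one of the morphisms is arbitrary. Lemma \ref{lem:exist} is the construction in \cite[Proposition 3.5]{Ch}; it is dual to Auslander's construction by injective envelopes, recalled in \cite[Section 2]{Kr2}. Lemma \ref{lem:perp} is essentially Auslander's defect formula, and its proof follows Krause \cite{Kr1}. That argument also appears in \cite[Proposition 2.5]{Ji}, although it is not used there for the triangle. Orthogonals for the pairing \eqref{equ:pairing} occur in the proof of \cite[Theorem 4.3]{JL}. None of these results is assumed below. We use only the basic properties of $\Ext$, the duality $D$ on $k$-modules of finite length, and projective covers over artin algebras.

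Section 2 treats universal extensions, and Section 3 proves the theorem. Section 4 recovers two further results of \cite{Ch}.

\section{Factorizations and universal extensions}

In this section no duality is needed, and $K,Y$ are arbitrary objects. For any morphism $t\colon T\to Y$, put
\[
\delta(t)=\Ker\Ext(t,K)=\{\xi\in\Ext(Y,K)\mid \xi.t=0\}.
\]
This is a $\Gamma(K)$-submodule, and $t\leq t'$ implies $\delta(t')\subseteq\delta(t)$. For an epimorphism $\alpha\colon X\to Y$, the exact sequence
\[
\Hom(\Ker\alpha,K)\xrightarrow{c(\xi_\alpha,K)}\Ext(Y,K)\xrightarrow{\Ext(\alpha,K)}\Ext(X,K)
\]
shows that $\delta(\alpha)=\Img c(\xi_\alpha,K)=\delta_{K,Y}([\alpha\rangle)$.

\begin{lem}\label{lem:factor}
Let $\alpha\colon X\to Y$ be an epimorphism with kernel $K'\in\add K$, and let $t\colon T\to Y$ be any morphism. Then $t\leq\alpha$ if and only if $\delta(\alpha)\subseteq\delta(t)$.
\end{lem}

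\begin{proof}
Necessity was noted above. Assume that $\delta(\alpha)\subseteq\delta(t)$, and write $\Id_{K'}=\sum_{i=1}^n v_i\circ u_i$ with $u_i\colon K'\to K$ and $v_i\colon K\to K'$. Each $u_i.\xi_\alpha$ lies in $\delta(\alpha)$, so
\[
\xi_\alpha.t=\sum_{i=1}^n v_i.\bigl((u_i.\xi_\alpha).t\bigr)=0.
\]
Thus the pullback of $\xi_\alpha$ along $t$ splits, which means that $t\leq\alpha$.
\end{proof}

\begin{lem}\label{lem:exist}
Every finitely generated $\Gamma(K)$-submodule $L$ of $\Ext(Y,K)$ has a universal $L$-extension.
\end{lem}

\begin{proof}
Since $\Gamma(K)$ is an artin algebra, $L$ has a projective cover. This is a right minimal epimorphism $p\colon\bigoplus_{i=1}^n\Gamma(K)e_i\to L$, where the $e_i$ are idempotents; see \cite[Section I.4]{ARS}. Let $\pi_i\colon K\to K_i$ be the projection onto the image of $e_i$, and put $K'=\bigoplus_i K_i\in\add K$. Take the element $\xi\in\Ext(Y,K')=\bigoplus_i\Ext(Y,K_i)$ with components $\pi_i.p(e_i)$. For $u=(u_i)\colon K'\to K$ we have
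\[
u.\xi=\sum_{i=1}^n (u_i\circ\pi_i).p(e_i)=p\bigl((u_i\circ\pi_i)_i\bigr).
\]
Hence the isomorphism $\Hom(K',K)\to\bigoplus_i\Gamma(K)e_i$, $u\mapsto(u_i\circ\pi_i)_i$, identifies $c(\xi,K)$ with $p$ followed by the inclusion of $L$. So $c(\xi,K)$ is right minimal with image $L$.
\end{proof}

\section{Orthogonality and the bijection triangle}

In this section we work under the hypotheses of the theorem. We first obtain the triangle for arbitrary morphisms, and then read off the bijections.

The map $f\mapsto\langle f,-\rangle$ is a composite of isomorphisms
\[
\uHom(C,T)\longrightarrow\oHom(K,\tau T)\longrightarrow D\Ext(T,K).
\]
Thus $D\Ext(T,K)$ has finite length over $k$. So does $\Ext(T,K)$, since it embeds in its double dual. The pairing \eqref{equ:pairing} is therefore perfect, and taking orthogonals gives mutually inverse, inclusion-reversing bijections between the $k$-submodules on its two sides.

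For $g\in\uHom(C,C)$, put $g'=\iota^{-1}\circ\tau(g)\circ\iota$. The map $g\mapsto g'$ is a bijection onto $\oHom(K,K)$. For $\phi\colon C\to T$ and $t\colon T\to Y$, we have $\tau(t\circ\phi\circ g)\circ\iota=\tau(t)\circ(\tau(\phi)\circ\iota)\circ g'$. So the naturality of $\Phi$ gives
\begin{equation}\label{equ:natural}
\langle t\circ\phi\circ g,\ \xi\rangle=\langle\phi,\ g'.\xi.t\rangle
\qquad\text{for all }\xi\in\Ext(Y,K).
\end{equation}
Put $\eta(t)=\Img\uHom(C,t)$ for any morphism $t\colon T\to Y$.

\begin{lem}\label{lem:perp}
The map $\gamma_{K,Y}$ is an anti-isomorphism of posets, and $\eta(t)=\delta(t)^\perp$ for every morphism $t\colon T\to Y$.
\end{lem}

\begin{proof}
By \eqref{equ:natural} with $t=\Id_Y$, the orthogonal of a $\Gamma(K)$-submodule is a $\Gamma(C)^{\mathrm{op}}$-submodule, and vice versa. This gives the first assertion. By \eqref{equ:natural} with $g=\Id_C$, an element $\xi$ is orthogonal to $\eta(t)$ if and only if $\xi.t$ is orthogonal to all of $\uHom(C,T)$, that is, $\xi.t=0$. Hence $\eta(t)^\perp=\delta(t)$, and taking orthogonals gives the second assertion.
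\end{proof}

\begin{proof}[Proof of the theorem]
By Lemma \ref{lem:exist}, each $\Gamma(K)$-submodule $L$ of the finite length module $\Ext(Y,K)$ has a universal $L$-extension. Choose any one, and let $\alpha_L$ be its epimorphism. Then $\delta(\alpha_L)=L$.

Let $\alpha\colon X\to Y$ be an epimorphism. For every morphism $t\colon T\to Y$,
\begin{equation}\label{equ:chain}
\begin{aligned}
t\circ\phi\leq\alpha\ \text{ for all }\phi\colon C\to T
&\iff \eta(t)\subseteq\eta(\alpha)\\
&\iff \delta(\alpha)\subseteq\delta(t)\\
&\iff t\leq\alpha_{\delta(\alpha)}.
\end{aligned}
\end{equation}
The first equivalence holds because projectively trivial morphisms to $Y$ factor through $\alpha$. The second follows from Lemma \ref{lem:perp}, and the third is Lemma \ref{lem:factor} for $\alpha_{\delta(\alpha)}$.

By \eqref{equ:chain}, $\alpha$ is right $C$-determined if and only if every $t\leq\alpha_{\delta(\alpha)}$ satisfies $t\leq\alpha$, that is, if and only if $\alpha_{\delta(\alpha)}\leq\alpha$. The reverse inequality always holds, as we see by taking $t=\alpha$. Therefore
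\[
\alpha\text{ is right $C$-determined}\iff [\alpha\rangle=[\alpha_{\delta(\alpha)}\rangle .
\]
Since $\delta(\alpha_L)=L$, it follows that ${}^C\Epi$ consists exactly of the classes $[\alpha_L\rangle$, and that $L\mapsto[\alpha_L\rangle$ is inverse to $\delta_{K,Y}$. By Lemma \ref{lem:factor}, $\alpha_{L'}\leq\alpha_L$ if and only if $L\subseteq L'$, so $\delta_{K,Y}$ is an anti-isomorphism. By Lemma \ref{lem:perp}, $\gamma_{K,Y}$ is an anti-isomorphism and $\eta_{C,Y}=\gamma_{K,Y}\circ\delta_{K,Y}$. Hence $\eta_{C,Y}$ is an isomorphism.

Finally, each $\alpha_L$ has its kernel in $\add K$. Conversely, an epimorphism $\alpha$ with kernel in $\add K$ satisfies $\alpha_{\delta(\alpha)}\leq\alpha$ by Lemma \ref{lem:factor}, and so it is right $C$-determined. Thus ${}^C\Epi={}_K\Epi$.
\end{proof}

\section{Two consequences}

In this section we keep the notation of Section 3. The proof above did not need the uniqueness of universal extensions or their relation to right minimal epimorphisms. Both are now easy to obtain; compare \cite[Propositions 3.5 and 5.1]{Ch}.

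\begin{cor}
Let $\alpha\colon X\to Y$ be an epimorphism and $L=\delta(\alpha)$. Then $\xi_\alpha$ is a universal $L$-extension if and only if $\alpha$ is right minimal and right $C$-determined. In that case $\alpha=\alpha_L\circ v$ for an isomorphism $v$.
\end{cor}

\begin{proof}
If $\xi_\alpha$ is universal, then $\alpha$ is right $C$-determined by the theorem. An endomorphism $w$ of $X$ with $\alpha\circ w=\alpha$ restricts to an endomorphism $u$ of $\Ker\alpha$ with $u.\xi_\alpha=\xi_\alpha$. Then $c(\xi_\alpha,K)\circ\Hom(u,K)=c(\xi_\alpha,K)$, so $\Hom(u,K)$ is invertible. The contravariant functor $\Hom(-,K)$ from $\add K$ to $\Gamma(K)$-modules is fully faithful. Hence $u$ is invertible, and so is $w$ by the five lemma.

Conversely, let $\alpha$ be right minimal and right $C$-determined. The theorem gives $\alpha=\alpha_L\circ v$ and $\alpha_L=\alpha\circ v'$ for some $v,v'$. Since $\alpha_L$ is also right minimal by the first part, both $v'\circ v$ and $v\circ v'$ are invertible. So $v$ is an isomorphism, and $\xi_\alpha$ is universal.
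\end{proof}

The next formula was conjectured in \cite[Section 10]{Rin} and proved in \cite[Corollary 5.4]{Ch}.

\begin{cor}
Let $\xi\colon 0\to K\to X\xrightarrow{\alpha}Y\to 0$ be exact, and put $\theta=\langle-,\xi\rangle\in D\uHom(C,Y)$. Then $\eta_{C,Y}([\alpha\rangle)$ is the largest $\Gamma(C)^{\mathrm{op}}$-submodule of $\uHom(C,Y)$ on which $\theta$ vanishes.
\end{cor}

\begin{proof}
We have $\delta(\alpha)=\Gamma(K).\xi$, and $\langle f,g'.\xi\rangle=\theta(f\circ g)$ by \eqref{equ:natural}. By Lemma \ref{lem:perp}, $f$ lies in $\eta(\alpha)$ if and only if $\theta(f\circ g)=0$ for all $g\in\Gamma(C)$.
\end{proof}

\end{document}
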